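\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\tO}{\widetilde{O}}

\title{Fast algorithms for singular curves in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that computes the geometric intersection number of two 1-manifolds in a compact triangulated surface. The surface need not be orientable. The 1-manifolds need not be embedded, and may have exponentially many self-intersections. They can be given by normal coordinates or by straight-line programs. The running time is linear in the number of triangles and the size of the program, up to a power of the logarithm of these quantities and the weight. Within the same time bound, we compute self-intersection numbers and construct a compressed minimal position. Previous polynomial-time algorithms for compressed curves required them to be embedded. For embedded curves, the near-linear dependence on the triangulation is new.
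\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:Intro}

A curve in a surface can be exponentially longer than its description. Lackenby \cite{Lackenby} showed that this is no obstacle to computing the geometric intersection number of two \emph{embedded} 1-manifolds in an \emph{orientable} surface. If they are normal with respect to a triangulation $\calT$ and have total weight $w$, then it can be found in time polynomial in $\log w$ and the number $|\calT|$ of triangles. In this paper, we remove both hypotheses, and we make the dependence on $|\calT|$ almost linear.

Throughout, $S$ is a compact connected surface, possibly closed and possibly non-orientable. A \emph{singular 1-manifold} $C$ is a map from a compact 1-manifold to $S$, under which the preimage of $\partial S$ is the boundary of the domain. Homotopies are through such maps, so endpoints may move in $\partial S$. We call $C$ \emph{generic} if it is an immersion whose only multiple points are transverse double points in the interior of $S$. These are its \emph{crossings}. The \emph{self-intersection number} $s(C)$ is the least number of crossings of a generic 1-manifold homotopic to $C$. The \emph{geometric intersection number} $i(C_1,C_2)$ is the least number of crossings between $C_1$ and $C_2$ after a homotopy making $C_1\sqcup C_2$ generic. For embedded 1-manifolds, it is well known that this agrees with the definition using isotopy; see \cite{Epstein}. A generic $C$ is in \emph{minimal position} if each component has as few crossings with itself, and each two components have as few crossings with each other, as their homotopy classes allow.

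The input is presented as follows. The \emph{dual graph} of $\calT$ has a vertex in each triangle, a \emph{boundary vertex} on each edge in $\partial S$, and an edge for each edge of $\calT$. A curve or arc transverse to $\calT$ is recorded by a walk in this graph. A \emph{straight-line program} is a sequence of rules $X_j\to u_j$, where $u_j$ is a word in the directed edges and the \emph{variables} $X_1,\dots,X_{j-1}$. A \emph{compressed 1-manifold} is such a program together with a list of variables, each expanding to the walk of a closed curve or arc, and each with a multiplicity written in binary. Its \emph{size} $n$ is the number of symbols in the rules and the list. Its \emph{weight} $w$ is the total length of the walks, counted with multiplicity. We set
$$L=\log(2+|\calT|+n+w).$$

\begin{theorem}[{\sc Intersection numbers of singular 1-manifolds}]
\label{Thm:Main}
Let $\calT$ be a triangulation of a compact surface $S$, and let $C_1$ and $C_2$ be compressed 1-manifolds in $S$ with total size $n$ and total weight $w$. There is a deterministic algorithm that computes $i(C_1,C_2)$, $s(C_1)$ and $s(C_2)$ in time $(|\calT|+n)L^{O(1)}$.
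\end{theorem}

All implied constants in this paper are absolute. Since $\log w$ is at most linear in the bit length of the input, this is a polynomial-time algorithm, uniformly over all compact surfaces.

We can also exhibit a minimal position, although it may have exponentially many crossings. A \emph{pairing system} specifies a number of points on each edge of $\calT$, and a list of \emph{pairings} in each triangle. A pairing is a monotone bijection between two disjoint intervals of points, each lying in a side of the triangle. These intervals must partition the points on the three sides. Joining paired points by chords, any two of which cross at most once, gives a singular 1-manifold. Its weight is the number of points. This is the data structure of \cite{Lackenby}, without the conditions there that keep the chords disjoint. A component is \emph{inessential} if it is a null-homotopic curve or an arc homotopic into $\partial S$.

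\begin{theorem}[{\sc Minimal position for singular 1-manifolds}]
\label{Thm:Position}
Let $C$ be a compressed 1-manifold in $S$ with size $n$ and weight $w$. Suppose that each closed curve listed with multiplicity greater than one is homotopic to a two-sided embedded curve. There is a deterministic algorithm that discards the inessential components of $C$ and outputs a pairing system for a homotopic 1-manifold in minimal position. The running time, and hence the number of pairings, is at most $(|\calT|+n)L^{O(1)}$.
\end{theorem}

In particular, we can decide whether a compressed curve is homotopic to an embedded one, and find an embedded representative if it is. The next result converts in the other direction.

\begin{theorem}[{\sc Trace a pairing system}]
\label{Thm:Trace}
There is a deterministic algorithm that converts a pairing system with $k$ pairings and weight $w$ into a compressed 1-manifold with the same walks, in time $(|\calT|+k)\log^{O(1)}(2+|\calT|+w)$.
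\end{theorem}

A normal 1-manifold needs at most $3|\calT|$ pairings. So we obtain the following strengthening of \cite[Theorem 1.1]{Lackenby}.

\begin{corollary}[{\sc Intersection number of normal 1-manifolds}]
\label{Cor:Normal}
Let $C_1$ and $C_2$ be normal 1-manifolds of total weight $w$ in any compact surface with a triangulation $\calT$. Then $i(C_1,C_2)$, and a pairing system for a minimal position of their essential components, can be computed in time $|\calT|\log^{O(1)}(2+|\calT|+w)$.
\end{corollary}

\subsection{Comparison with previous work}

For embedded curves in surfaces with boundary, polynomial-time algorithms were given by Schaefer, Sedgwick and \v{S}tefankovi\v{c} \cite{SSS}, Bell and Webb \cite{BellWebb} and Dynnikov \cite{Dynnikov}. Lackenby \cite{Lackenby} treated closed orientable surfaces as well, with polynomial dependence on $|\calT|$. He expected that orientability could be dropped, and raised the possibility of allowing a small number of self-intersections. Theorem \ref{Thm:Main} does both, with no bound on the number of self-intersections.

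More recently, Bell and Schleimer \cite{BellSchleimer} computed the intersection number of embedded curves in an orientable surface in time $O(b\log^2 b)$, where $b$ is the bit length of their coordinates and the constant is polynomial in $|\chi(S)|$. For embedded curves in a fixed orientable surface, their algorithm remains faster than ours. The gain in Corollary \ref{Cor:Normal} is in the dependence on the surface. Similarly, Theorem \ref{Thm:Trace} should be compared with the orbit-counting algorithm of Agol, Hass and Thurston \cite{AHT} and the tracing algorithm of Erickson and Nayyeri \cite{EricksonNayyeri}, whose splitting moves it uses. The latter takes $O(|\calT|^2\log w)$ arithmetic operations on a normal curve.

For curves that are not embedded, earlier algorithms take explicit walks as input, and so need exponential time on compressed curves. For walks of length $\ell$ in an orientable surface of complexity $m$, Despr\'e and Lazarus \cite{DespreLazarus} compute intersection numbers in time $O(m+\ell^2)$. In a closed surface of genus $g\geq 2$, Dubois \cite{Dubois} achieves $O(m+g^2+g\ell\log(g\ell))$, and constructs a minimal position in the input graph in time $O(g^2m\ell+g\ell\log(g\ell))$. An explicit walk is a program of size $O(\ell)$, so our bound for both problems is then $(m+\ell)\log^{O(1)}(m+\ell)$. Straight-line programs have been used for word and contractibility problems \cite{Lohrey, Schleimer, CLMP}. However, we know of no previous polynomial-time algorithm for intersection numbers of arbitrary compressed curves, even in a fixed surface.

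We use several existing ideas. Detecting a crossing by comparing the two ends of a common subword goes back at least to Cohen and Lustig \cite{CohenLustig}. Fulek and T\'oth \cite{FulekToth} order explicit walks along the edges of a graph by repeatedly splitting it. Our splitting follows the pattern of Je\.z's recompression technique \cite{Jez}. The strategy of choosing representatives whose intersection numbers are unchanged by puncturing the surface is due to Dubois \cite{Dubois}. He uses reducing triangulations, whereas we use a normal form for an HNN extension. The treatment of powers of curves follows de Graaf and Schrijver \cite{deGraafSchrijver}.

\subsection{Structure of the paper}
Section \ref{Sec:Words} sets up compressed words and ribbon graphs. Section \ref{Sec:Criterion} gives a criterion for minimal position. Section \ref{Sec:Ribbon} contains the central algorithm, which places compressed walks in a ribbon graph into minimal position. In Section \ref{Sec:Taut}, we reduce the problem in an arbitrary surface to that case. In Section \ref{Sec:Trace}, we prove Theorem \ref{Thm:Trace}, and in Section \ref{Sec:Proofs} we deduce the remaining results.

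\section{Compressed words and ribbon graphs}
\label{Sec:Words}

Running times count bit operations on a random access machine. We write $\tO(N)$ for $NL^{O(1)}$. Every subroutine is applied to data whose size and weight are polynomially bounded in terms of $|\calT|+n+w$, so the same $L$ serves throughout. We delete variables that are unused or expand to the empty word.

\subsection{Operations on words}
We use the following theorem of Mehlhorn, Sundar and Uhrig \cite{MSU}.

\begin{theorem}[{\sc Dynamic words}]
\label{Thm:MSU}
There is a deterministic data structure that maintains a family of words under the following operations: create a one-letter word, concatenate two words, split a word at a given position, and test two words for equality. Existing words are not destroyed. If all words have length at most $M$, the $j$th operation takes time polynomial in $\log M$ and $\log j$.
\end{theorem}

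Alongside this, we keep a balanced straight-line program for all the words. Each concatenation or split adds $O(\log M)$ rules to it, by a construction of Rytter \cite{Rytter}. We also store the inverse of every word. When $\log M=O(L)$, each of the following then takes time $\tO(1)$:
\begin{enumerate}
\item forming a power, by repeated squaring;
\item finding the longest common prefix of two words, by binary search;
\item counting or locating the occurrences of one fixed letter and its inverse, using counts stored in the balanced program;
\item freely reducing a product $uv$ of reduced words, by comparing $u^{-1}$ with $v$;
\item cyclically reducing a reduced word $u$, by comparing $u$ with $u^{-1}$.
\end{enumerate}
Working through a program rule by rule, we can therefore reduce a compressed family of walks of size $n$ in time $\tO(n)$. For closed walks, `reduced' will always mean cyclically reduced.

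\subsection{Ribbon graphs}
A \emph{ribbon graph} is a finite graph $G$, with some vertices of degree one designated as boundary vertices, together with a thickening $F$. This has a disc for each non-boundary vertex and a band, possibly twisted, for each edge. At a boundary vertex, the band has a free end, called a \emph{window}. \emph{Arcs in $F$ are always required to end in windows, also during homotopies.} The dual graph of $\calT$ is a ribbon graph. Pairing systems make sense in $F$, with discs and bands in place of triangles and edges.

\begin{lemma}[{\sc Count crossings}]
\label{Lem:Count}
The number of crossings of a pairing system with $k$ pairings can be computed in time $\tO(k)$.
\end{lemma}

\begin{proof}
A pairing with $r$ chords has $0$ or $\binom r2$ crossings, according to its direction. Two pairings in the same disc, with $r$ and $r'$ chords, contribute $rr'$ crossings if their intervals interleave, and none otherwise. Sweep around each disc, keeping the pairings of which exactly one interval has been seen in a search tree with partial sums. When a pairing is removed, those interleaving with it that are still present are the ones inserted after it.
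\end{proof}

\section{A criterion for minimal position}
\label{Sec:Criterion}

This section contains a version of classical arguments (compare \cite{HassScott, deGraafSchrijver}), in the generality that we need. Let $\Sigma$ be either a compact surface other than the sphere or projective plane, or a thickened ribbon graph. Let $B$ be $\partial\Sigma$ in the first case and the union of the windows in the second. Let $\widetilde B$ be its preimage in the universal cover $\widetilde\Sigma$. A lift of a closed curve is a map $\mathbb R\to\widetilde\Sigma$, considered up to translation by a period of the curve.

\begin{definition}
\label{Def:Tight}
A generic 1-manifold $D$ is \emph{tight} in $\Sigma$ if
\begin{enumerate}
\item every lift of every component is an embedded arc or line;
\item any two lifts cross at most once;
\item two lifts with endpoints in the same component of $\widetilde B$ do not cross.
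\end{enumerate}
\end{definition}

\begin{definition}
\label{Def:Cable}
A \emph{cable} of $D$ is obtained by replacing each arc with parallel copies, and each closed component with curves that run monotonically along a thin immersed annulus or M\"obius band around it. If these curves have degrees $p_1,p_2,\ldots\geq1$, we require their crossings in the abstract band to be as follows.
\begin{enumerate}
\item In an annulus, the $j$th curve has $p_j-1$ crossings with itself, and distinct curves are disjoint.
\item In a M\"obius band, the $j$th curve has $\lceil p_j/2\rceil-1$ crossings with itself. The $j$th and $k$th curves cross $\min\{p_j,p_k\}$ times if both degrees are odd, and are disjoint otherwise.
\end{enumerate}
These are the \emph{local} crossings of the cable.
\end{definition}

Such curves are constructed in Section \ref{Sec:Close}.

\begin{lemma}
\label{Lem:Band}
The numbers in Definition \ref{Def:Cable} are lower bounds for generic curves of the same degrees in an open annulus or M\"obius band.
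\end{lemma}

\begin{proof}
Smooth a curve of degree $p$ at its $r$ crossings, respecting its orientation. This gives at most $r+1$ disjoint embedded loops, with degrees summing to $p$. An embedded loop has degree at most $1$ in absolute value in the annulus, and at most $2$ in the M\"obius band. This proves the bounds on self-crossings.

Now let $\gamma,\gamma'$ have odd degrees $p,p'$ in the M\"obius band, and smooth each at its own crossings. Two one-sided loops must meet. So $\gamma$ yields one loop of degree $\pm1$ and at least $(p-1)/2$ of degree $\pm2$. Each of the latter separates, and bounds a M\"obius band whose complement contains no one-sided curve. If $\gamma'$ meets all of them, then it crosses $\gamma$ at least $1+2(p-1)/2=p$ times. If not, then $\gamma'$ lies in the interior of a M\"obius band $M$ bounded by a loop from $\gamma$.

The same holds with the roles reversed. So if there are fewer than $\min\{p,p'\}$ crossings, we also get a M\"obius band $M'$, bounded by a loop from $\gamma'$, with $\gamma$ in its interior. Then each of $M$ and $M'$ lies in the interior of the other, which is absurd.
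\end{proof}

\begin{proposition}
\label{Prop:Criterion}
A cable $C$ of a tight 1-manifold $D$ is in minimal position.
\end{proposition}

\begin{proof}
Let $C'$ be generic and homotopic to $C$. The homotopy matches the lifts of $C$ with those of $C'$, moving them a bounded distance. Each crossing of $C$ or $C'$ determines an orbit of unordered pairs of lifts under the deck group. Each lift of $C$ follows a lift of $D$.

First consider lifts $A,A'$ of $C$ that follow different lifts of $D$, and that cross. They cross exactly once, so no non-trivial deck transformation preserves the pair, and their orbit accounts for one crossing of $C$. For each $R$, the set of pairs of parameters at which $A$ and $A'$ are within distance $R$ is compact. This is clear if either is an arc. Otherwise, let $g$ and $g'$ be their periods. If the set were not compact, then by proper discontinuity two of the elements $g^{-j}(g')^{k}$, with different $(j,k)$, would coincide. A non-trivial common power of $g$ and $g'$ would then preserve both lifts, which is impossible. Moreover, the endpoints of $A$ and $A'$ cannot meet during the homotopy, by Definition \ref{Def:Tight}(3). So their mod $2$ intersection number is preserved, and this orbit accounts for at least one crossing of $C'$.

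Lifts of $C$ that follow the same lifted arc are disjoint. Finally, consider the pairs that follow a common lift of a closed component $\gamma$ of $D$. The stabiliser of this lift is $\langle\gamma\rangle$, because $D$ is generic. So the crossings of $C'$ belonging to these pairs are the crossings of the corresponding closed curves in $\widetilde\Sigma/\langle\gamma\rangle$. The interior of this surface is an annulus or M\"obius band. By Lemma \ref{Lem:Band}, there are at least as many of these crossings as there are local crossings of $C$ along $\gamma$.

These comparisons apply separately to each component and each pair of components.
\end{proof}

\section{Minimal position in a ribbon graph}
\label{Sec:Ribbon}

\begin{theorem}[{\sc Minimal position in a ribbon graph}]
\label{Thm:Ribbon}
Let $G$ be a ribbon graph with $m$ edges and thickening $F$. Let $C$ be a compressed family of non-empty reduced walks in $G$, of size $n$. Then $C$ is homotopic in $F$ to a cable of a tight 1-manifold whose components follow reduced walks. The number of crossings of this cable can be computed in time $\tO(m+n)$. If each closed walk of multiplicity greater than one is homotopic in $F$ to a two-sided embedded curve, then a pairing system for the cable can be computed in the same time.
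\end{theorem}

The proof occupies this section. The algorithm groups parallel parts of the walks into longer and longer strips. It decides the order of two parts only when they cease to be parallel.

\subsection{Strips}
Regard a walk of multiplicity $\mu$ as $\mu$ walks. A \emph{strand} is a passage of a walk through an edge. Divide each band into as many parallel \emph{lanes} as there are strands through it. A \emph{block} is a set of consecutive lanes in a band.

A \emph{strip} is a sequence of blocks of the same width, each joined to the next across a disc by disjoint chords. It has two \emph{ends}, which are intervals in the boundaries of discs or in windows. For each strip, we store only its ends and the direction of the monotone correspondence between them. The state of the algorithm consists of
\begin{enumerate}
\item a partition of the lanes into strips, and a list of pairings that provides all the chords inside the strips;
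\item for each walk, a word in the oriented strips that spells it out, which is a cyclic word if the walk is closed.
\end{enumerate}
The total number of occurrences of $a^{\pm1}$ is always the width of the strip $a$. Thus each strand is assigned to a block, but not to an individual lane. Initially, the strips are the bands of non-zero width.

Words may be read in either direction, so $b^{-1}a^{-1}$ counts as an occurrence of $ab$. An occurrence of two consecutive letters is a \emph{turn}. The turn $aa^{-1}$ never occurs, because the walks are reduced. A \emph{run} is a maximal subword $a^\ell$. A cyclic word $a^p$ is viewed as an infinite run.

A strip is \emph{finished} if both its ends are in windows, or if it is created from infinite runs by the move below. Finished strips and their words are set aside.

\subsection{The spiral move}
Suppose that the turn $aa$ occurs. Then both ends of $a$ lie on one disc $\Delta$. Attaching $a$ to $\Delta$ gives an abstract annulus or M\"obius band. Its universal cover $Z$ consists of alternating copies of $a$ and $\Delta$, and has an upper and a lower side. Fix one copy of $a$ in $Z$.

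Given an occurrence of $a$, lift its run to $Z$ so that this occurrence passes through the fixed copy. If the run is finite, it leaves $Z$ through one of the two sides, at the initial end of the next letter. The \emph{exit} of the occurrence is $(j,\uparrow)$ or $(j,\downarrow)$, where $j$ is the number of later letters in the run and the arrow records the side. For an infinite run, the exit is $\infty$. Define the \emph{entry} in the same way, looking backwards. Order exits, and also entries, by
$$(0,\uparrow)<(1,\uparrow)<\dots<\infty<\dots<(1,\downarrow)<(0,\downarrow).$$
Sort the occurrences by exit, breaking ties by entry. Subdivide $a$ lengthwise, from top to bottom, into one part for each pair (exit, entry), of the appropriate width.

The \emph{type} of a finite run consists of its length and its two sides, as seen from its first letter. Two occurrences in finite runs lie in the same part exactly when they have the same position in runs of the same type. For each type, join the successive parts across $\Delta$ to form one new strip, and replace each run of that type by this letter. The part with exit $\infty$, if there is one, becomes a finished strip.

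\begin{lemma}
\label{Lem:Spiral}
If there are $\nu$ types of finite run, the new chords can be taken to be disjoint and are given by at most $\nu+2$ pairings. These pairings and the new strips can be computed in time $\tO(\nu+1)$ from the numbers of runs of each type and the width of $a$.
\end{lemma}

\begin{proof}
If two occurrences both continue into the next copy of $a$ in $Z$, their order there is the same. A deck transformation of $Z$ that swaps the sides also reverses the ordering. So the new chords are disjoint. Together with temporary chords for the infinite runs, they form the unique non-crossing matching between two sets: the lanes of non-last letters at the terminal end of $a$, and the lanes of non-first letters at the initial end. The first set is an interval, since the exits $(0,\uparrow)$ and $(0,\downarrow)$ are outermost. The second is the complement of $\nu$ intervals. Removing the temporary chords leaves at most $\nu+2$ pairings.

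It remains to locate the first and last part of each type. The last parts are outermost and are found by sorting. A first part is outermost among the parts with its exit, so it suffices to count the occurrences with a smaller exit. A run of length $\ell$ contributes one occurrence with exit $(j,\cdot)$ for each $j<\ell$, on a side that is constant or alternates with $j$. Hence all these counts are obtained from partial sums over the types, sorted by length.
\end{proof}

We perform this move on every strip $a$ for which $aa$ occurs. The moves do not interfere, because ends are only subdivided in place. Afterwards, every turn in an unfinished word involves two different strips.

\subsection{The merging move}
Choose one end of each unfinished strip to be \emph{active}. Call a turn $ab$ active if the terminal end of $a$ and the initial end of $b$ are both active. With independent random choices, each turn is active with probability $1/4$. We fix the choices one strip at a time, never letting the conditional expectation decrease. In this way, at least a quarter of the turns become active, deterministically.

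Orient each strip $a$ so that its terminal end is active. If that end is in a window, leave $a$ alone. Otherwise, subdivide $a$ lengthwise into strips $a_b$, one for each letter $b$ that follows $a$, with width equal to the number of turns $ab$. The initial ends of these letters $b$ are disjoint intervals on the same disc as the terminal end of $a$. Place the $a_b$ in the unique order for which chords from $a_b$ to these intervals would be disjoint. Rename the occurrences of $a$ accordingly.

If the turn $ab$ is active, then $b$ has been subdivided according to the preceding letter. The two strips corresponding to this turn have equal width and always occur together. Join them into one strip, by one pairing with disjoint chords. Each strip has just one active end, so these joins are independent.

A \emph{round} consists of the spiral moves followed by the merging move. It reduces the number of turns in unfinished words by at least a quarter. So after $O(L)$ rounds, every strip is finished.

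\subsection{The order of two strands}
Let $A$ and $A'$ be lifts of walks to the universal cover of $G$, which is a tree. Their common edges form a path $O$, which we orient. Suppose that $O$ has a final vertex that is not a boundary vertex. Then $A$ and $A'$ leave it along different edges, and there is one way to order them across the last band of $O$ so that they do not cross in the following disc. Transporting this along $O$ defines their \emph{forward order} across each band of $O$. The \emph{backward order} is defined similarly at the initial vertex. At an end of $O$ that is infinite or is a boundary vertex, the corresponding order is undefined.

\begin{lemma}
\label{Lem:Invariant}
At every stage, $O$ is a concatenation $O_-O_0O_+$ of possibly empty paths such that the strands of $A$ and $A'$ are assigned
\begin{enumerate}
\item to the same blocks along $O_0$;
\item to different blocks, in the forward order, along $O_+$;
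\item to different blocks, in the backward order, along $O_-$.
\end{enumerate}
If an order is undefined, the corresponding path is empty.
\end{lemma}

\begin{proof}
Initially $O=O_0$. Blocks are only subdivided, so strands in different blocks keep their order. A block occupies just one place in one strip, so $O_0$ is a union of whole strips.

Let $a$ be one of these strips, followed by $b$ in $A$ and by $b'$ in $A'$. Then $b\ne b'$ exactly when $a$ is the last strip of $O_0$. In that case, the initial ends of $b$ and $b'$ lie either in different bands or in the first band of $O_+$. Either way, their positions around the disc induce the forward order across $a$. The symmetric statement holds for preceding letters.

In a merging move, the strands in $a$ are separated only when the letters adjacent to its active end differ. So either $a$ is last in $O_0$ and is transferred to $O_+$, or it is first and is transferred to $O_-$. The order chosen is the required one in each case. Joining strips does not change any block.

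For a spiral move on $a$, consider a maximal sequence $R$ of consecutive occurrences of $a$ in $O_0$, reversing $O$ if necessary. View $A$ and $A'$ in $Z$. Whether their exits agree, and which is higher, is the same at every letter of $R$. Suppose that the exits differ. Then after $R$, either the two leave on opposite sides, or one leaves and the other continues along $a$. So $R$ is a final segment of $O_0$, and sorting by exit gives the forward order on all of $R$. If the exits agree and the entries differ, then in the same way $R$ is an initial segment of $O_0$ and receives the backward order. If both agree, the strands remain in the same blocks.
\end{proof}

Once every strip is finished, let $D$ be the union of their cores. Those not ending in windows are closed up by a chord.

\begin{lemma}
\label{Lem:CoresTight}
The 1-manifold $D$ is tight in $F$.
\end{lemma}

\begin{proof}
The lifts of $D$ follow reduced paths in a tree, so they are embedded. Take two distinct lifts, and lifts $A,A'$ of walks that run along them. If $O$ is empty, they share at most one disc. Otherwise, $O_0$ is empty, since strands in the same block follow the same lift of $D$. By Lemma \ref{Lem:Invariant}, the two lifts can cross only in the disc at the junction of $O_-$ and $O_+$. If they end in the same window, this junction is at the window, and they do not cross at all.
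\end{proof}

\subsection{Closing up}
\label{Sec:Close}
In a finished strip between windows, assign consecutive lanes to the copies of each walk. Any other finished strip $a$ carries cyclic words $a^{p_1},a^{p_2},\dots$. We must allocate its lanes and join its two ends.

If disjoint chords would preserve the order of the lanes, then the band is an annulus. Give a curve of degree $p$ an interval of $p$ lanes, and close it by a cyclic shift. This produces $p-1$ crossings.

If disjoint chords would reverse the order, then the band is a M\"obius band. Two closing chords cross exactly when their order is not reversed. Take the odd degrees in increasing order, and then the even degrees. Give a curve of degree $p$ the next $\lceil p/2\rceil$ lanes to the left, and the next $\lfloor p/2\rfloor$ lanes to the right, of those already used. Close it by reversing the order of its own $p$ lanes and then cyclically shifting its left lanes. Each cycle of the reversal contains one left lane, so the result is a single curve, with $\lceil p/2\rceil-1$ crossings. If $p$ is even, it misses the earlier curves. If $p$ is odd, exactly one of its chords goes from left to left, and this crosses an earlier curve of degree $p'\le p$ exactly $p'$ times.

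We have therefore constructed a cable of $D$. By Proposition \ref{Prop:Criterion}, it is in minimal position. Each closed curve needs $O(1)$ closing pairings. One that is homotopic to a two-sided embedded curve has no local crossings, so it has degree $1$ in an annulus or degree $2$ in a M\"obius band. All its copies can then be closed by $O(1)$ pairings together.

For arbitrary multiplicities, we count the crossings without listing the closing pairings. Close each strip by disjoint chords and apply Lemma \ref{Lem:Count}. This counts the crossings that are not local. Then add the local numbers of Definition \ref{Def:Cable}, computing the sum of the minima by sorting the degrees.

\subsection{Running time}
It remains to perform the moves on compressed words. Each move needs the list of runs that occur, together with their two neighbouring letters and their frequencies. It then rewrites each run in a way determined by the run and its neighbours. In the merging move, a join is implemented by giving one of the two letters the new name and erasing the other.

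We use the uncrossing procedure of \cite{Jez}. Give each word its own root rule, and allow powers of letters as single symbols in the rules. Process the non-root variables $X$ from the bottom up. Combine adjacent powers of the same letter in the rule for $X$. Then remove the first and last power from this rule, and insert them before and after every occurrence of $X$. If the rule has only one power, it is inserted only once. Delete $X$ if it becomes empty. Finally, combine adjacent powers in the root rules. For a cyclic word, also combine the last power with the first if they have the same letter.

By induction, when $X$ is processed, each variable in its rule is flanked by explicit powers, and each explicit power is a whole run of the expansion of $X$. Those left in the rule are neither the first nor the last run of that expansion. Hence, at the end, every run of every word comes from a single explicit power, whose two neighbouring letters are the same wherever it is used. These neighbours are found from the first and last letters of the variables. The frequencies are found by counting uses of variables from the top down, starting with the multiplicities. We can then rewrite each explicit power in place.

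The number of occurrences of variables is $O(n)$ and never increases. So each move adds $O(n)$ symbols, and the program always has size $O(nL)$. This also bounds the number of strips, run types and distinct turns at each stage. By Lemma \ref{Lem:Spiral} and sorting, a round takes time $\tO(n)$ and produces $O(nL)$ pairings. There are $O(L)$ rounds. This completes the proof of Theorem \ref{Thm:Ribbon}. \qed

\section{From a surface to a ribbon graph}
\label{Sec:Taut}

Let $F\subset S$ be the thickening of a subgraph of the dual graph. A family of walks is \emph{taut} if it is homotopic in $F$ to a 1-manifold that is in minimal position in $S$. Every minimal position in $F$ of a taut family is then a minimal position in $S$.

\begin{theorem}[{\sc Taut representatives}]
\label{Thm:Taut}
Let $C$ be a compressed 1-manifold in $S$ of size $n$. In time $\tO(|\calT|+n)$, we can discard its inessential components and replace the others, by a homotopy in $S$, with a taut compressed family of reduced walks in a subgraph $G$ of the dual graph. The new weight is polynomial in $|\calT|$ and $w$.
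\end{theorem}

\subsection{A spine with one vertex}
If $S$ is closed, let $Y$ be a spanning tree of the 1-skeleton of $\calT$. Otherwise, let $Y$ be a spanning forest with one tree for each component of $\partial S$, containing all but one of the edges of that component. Delete the edges dual to $Y$ to obtain $G$. Its thickening $F$ is the complement of a regular neighbourhood of $Y$. So if $S$ is closed, $F$ is $S$ with a disc removed. Otherwise, $F$ is a copy of $S$ with one window in each boundary component.

Root each tree of $Y$, using an endpoint of the omitted boundary edge if there is one. For a non-root vertex $v$, let $e_v$ be the first edge towards the root. The edge dual to $e_v$ is homotopic to the rest of the link of $v$, where an endpoint slides along $\partial S$ if $e_v\subset\partial S$. This expresses it using edges of $G$ and the edges dual to $e_u$ for the children $u$ of $v$. These expressions form a program of size $O(|\calT|)$ whose words have length $O(|\calT|)$. Using it, we homotope $C$ into $G$.

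Now contract a maximal tree in $G$ minus its boundary vertices. This gives a ribbon graph $H$ with the same thickening and one non-boundary vertex. Walks are transferred from $G$ to $H$ by erasing letters. They are transferred back by inserting paths in the tree, which again have length $O(|\calT|)$ and a common program of size $O(|\calT|)$.

Suppose that $S$ is closed and $\chi(S)\le0$. Each loop of $H$ appears twice in the word spelled by $\partial F$. We arrange that some loop appears once with each sign. If none does, invert generators so that the word is positive, and choose consecutive letters $ab$ with $a\neq b$. Slide the band $a$ over the band $b$, replacing $a$ by $a'=ab$. Then $b$ appears with both signs. So we may write the boundary word as
$$t\beta_+t^{-1}\beta_-^{-1},$$
where $\beta_\pm$ do not involve $t$. The co-core of the band $t$ closes up across the missing disc to a two-sided non-separating curve $c$ in $S$.

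Tautness depends only on homotopy classes in $F$. So it suffices to find a taut family in $H$, transfer it to $G$ and reduce it. We assume that $\chi(S)<0$ until Section \ref{Sec:Exceptional}.

\subsection{Walls and rungs}
Let $H_0$ be obtained from $H$ by deleting $t$ if $S$ is closed, and the edges at boundary vertices otherwise. It has one vertex and $d=1-\chi(S)\ge2$ loops. Its thickening is $S$ cut along $c$ in the first case, and a copy of $S$ in the second. Exactly one deleted half-edge is attached to each boundary component of this thickening.

Let $X$ be the universal cover of $H_0$. Each boundary component of the thickening of $X$ runs along a line in $X$, which we call a \emph{wall}. The lifts of deleted half-edges attached to it are its \emph{rungs}. Direct the walls equivariantly. The path along a wall from one rung to the next spells a cyclically reduced word $\beta$ of length at most $2d$. Two consecutive edges of a wall form a corner, which belongs to no other wall since $X$ has degree at least $4$. So distinct walls share at most one edge.

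\begin{definition}
Let $\ell$ be a wall, and let $y$ be a vertex of $X$ or another wall. The nearest-point projection of $y$ to $\ell$ is a vertex or an edge. Let $\rho_\ell(y)$ be the last rung of $\ell$ attached at or before the first vertex of this projection.
\end{definition}

\begin{lemma}
\label{Lem:Rung}
\begin{enumerate}
\item Suppose that we are given the reduced word $u$ leading from a rung $r$ of $\ell$ to a vertex $y$, or to a rung of a wall $y$, and that $\log(2+|u|)=O(L)$. In time $\tO(1)$, we can decide whether $y=\ell$, and if not, find the signed number of steps from $r$ to $\rho_\ell(y)$.
\item Let $y,y'$ be walls with $\rho_\ell(y)\neq\rho_\ell(y')$. In the thickening of $X$, an arc from a rung of $y$ to $\rho_\ell(y)$ and an arc from a rung of $y'$ to $\rho_\ell(y')$ cross an even number of times.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $y=\ell$ exactly when the two rungs are lifts of the same half-edge and $u$ is a power of $\beta$. The position of the projection of a vertex is given by the longest common prefixes of $u$ with $\beta^{\pm(|u|+1)}$. If $y$ is a wall with word $\beta'$, the ends of its projection are the projections of the two vertices reached by $u(\beta')^{\pm(|u|+2)}$.

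(2) Say $\rho_\ell(y)$ comes first. Let $e$ be the edge of $\ell$ ending at the vertex where $\rho_\ell(y')$ is attached. The co-core of $e$ has $y'$ and $\rho_\ell(y')$ on its later side, and $\rho_\ell(y)$ on its earlier side. The wall $y$ is also on the earlier side, unless it is the other wall containing $e$. In that case, slide the end of the co-core along $y$ until the given rung is on the earlier side. We obtain an arc separating the endpoints of the first arc from those of the second, so these two pairs are unlinked.
\end{proof}

\subsection{Surfaces with boundary}
Reduce all the walks, and discard the trivial closed ones. An arc lifts to a path from a rung of a wall $\ell$ to a rung of a wall $\ell'$. It is inessential exactly when $\ell=\ell'$. Otherwise, slide its endpoints along $\partial S$ so that it runs from $\rho_\ell(\ell')$ to $\rho_{\ell'}(\ell)$, and reduce it again. By Lemma \ref{Lem:Rung}(1), this takes time $\tO(1)$ for each listed arc.

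By Theorem \ref{Thm:Ribbon}, the resulting family is homotopic in $F$ to a cable of a 1-manifold $D$ that is tight in $F$. We claim that $D$ is tight in $S$. Only Definition \ref{Def:Tight}(3) needs checking. Two lifts that end on the same wall either end in the same window, or cross an even number of times by Lemma \ref{Lem:Rung}(2). Since $D$ is tight in $F$, they are disjoint in both cases. So the family is taut, by Proposition \ref{Prop:Criterion}.

\subsection{Closed surfaces}
Let $\widetilde H$ be the preimage of $H$ in the universal cover $\widetilde S$. The lifts of $c$ divide $\widetilde S$ into \emph{pieces}, each a thickened copy of $X$. Their adjacency graph is a tree, the Bass--Serre tree of the splitting along $c$ \cite{Serre}. Each lift of $c$ is a wall of the two adjacent pieces, and its rungs are the lifts of $t$ that cross it. Its \emph{positive side} is the side into which $t$ points. We can \emph{slide} a path from one rung to another on the same wall, using the relation
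$$t=\beta_-^{\,j}\,t\,\beta_+^{-j}\qquad(j\in\mathbb Z).$$

\begin{definition}
Let $x,y$ be vertices of $\widetilde H$, and let $\ell_1,\dots,\ell_k$ be the walls separating them, in order. Set $\ell_0=x$ and $\ell_{k+1}=y$. The \emph{preferred path} from $x$ to $y$ crosses each $\ell_i$ once, by the rung $\rho_{\ell_i}(\ell_{i\pm1})$, where we take the neighbour on the positive side of $\ell_i$ and compute in the piece on that side. Within each piece it is reduced.
\end{definition}

This definition is equivariant, and is symmetric in $x$ and $y$. So each $g\in\pi_1(S)$ has a \emph{preferred word}, and that of $g^{-1}$ is its inverse. Each letter is its own preferred word.

\begin{lemma}
\label{Lem:Length}
If $x$ and $y$ are at distance $N\geq1$ in $\widetilde H$, the preferred path between them has length $O(dN^2)$.
\end{lemma}

\begin{proof}
The path visits at most $N+1$ pieces. Let $P$ be one of them. We define a retraction $f$ from the vertices of $\widetilde H$ to those of $P$. Let $z$ lie beyond the wall $\ell$ of $P$, and let $P'$ be the piece across $\ell$. Let $z^*$ be $z$ if $z\in P'$, and otherwise the wall of $P'$ that separates $z$ from $P$. Then $f(z)$ is the end in $P$ of the rung $\rho_\ell(z^*)$, computed in $P'$.

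Projections to $\ell$ of adjacent vertices, or of a wall and a vertex on it, lie within distance $1$ of each other. The two ends of a rung of $\ell$ have the same image under $f$. Hence $f$ takes adjacent vertices to vertices at distance at most $2d$, and the geodesic in $P$ from $f(x)$ to $f(y)$ has length at most $2dN$.

Each end of the segment of the preferred path in $P$ is either $f(x)$ or $f(y)$, or is selected by a projection within $P$. In the latter case, the geodesic passes through a vertex of that projection, so the end is within $2d+1$ of the geodesic. The segment therefore has length $O(dN)$.
\end{proof}

\begin{lemma}[{\sc Multiply preferred words}]
\label{Lem:Multiply}
Given preferred words for $g$ and $h$, of length $2^{O(L)}$, the preferred word for $gh$ can be computed in time $\tO(1)$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the preferred paths from a vertex $y$ to vertices $x$ and $z$. Suppose that they have exactly $j$ walls in common. Their first $j-1$ rungs coincide, since both neighbours of each of these walls agree. So after freely reducing $A^{-1}A'$, at most one wall is crossed twice, and this is by consecutive rungs at the junction. We detect this by Lemma \ref{Lem:Rung}(1). If it happens, we slide one of the two rungs onto the other and reduce again.

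The path now crosses just the walls separating $x$ from $z$, once each. Only two of these can have a new neighbour: the last remaining wall of $A^{-1}$ and the first remaining wall of $A'$. Slide the rungs on these two walls to their preferred positions, using Lemma \ref{Lem:Rung}(1), and reduce. The other rungs are still correct, because the rule depends only on the neighbouring walls or endpoints. We have used a bounded number of the operations in Section \ref{Sec:Words}.
\end{proof}

By these two lemmas, we can compute the preferred words of all the variables in time $\tO(|\calT|+n)$.

Let $g$ represent one of the listed curves, and write $|g|$ for the number of letters $t^{\pm1}$ in its preferred word. The deck group preserves positive sides, so it acts on the Bass--Serre tree without inversions. Thus $g$ has translation length $\tau=\max\{0,|g^2|-|g|\}$, and the base piece is at distance $\delta=(|g|-\tau)/2$ from its axis or fixed set.

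If $\tau=0$, let $u$ be the prefix of the preferred word of $g$ that ends with its $\delta$th rung, or the empty word if $\delta=0$. The preferred word of $u^{-1}gu$ lies in $H_0$. We cyclically reduce it, and discard it if it is empty.

If $\tau>0$, then the walls numbered $\delta+1,\dots,\delta+4\tau$ on the preferred path of $g^4$ lie on the axis. Those numbered $\delta+2$ and $\delta+\tau+2$ have both neighbours on the axis, so $g$ takes the rung on the first to the rung on the second. We take the subword that starts with the first of these rungs and stops just before the second. This is a reduced closed walk, freely homotopic to $g$, whose lifts cross every wall they meet by the preferred rung.

\begin{lemma}
The resulting family is taut.
\end{lemma}

\begin{proof}
Let $D$ be the tight 1-manifold in $F$ given by Theorem \ref{Thm:Ribbon} for this family in $H$. By Proposition \ref{Prop:Criterion}, it suffices to show that $D$ is tight in $S$. Each lift of $D$ to $\widetilde S$ follows either a reduced line in one piece, or a line crossing a bi-infinite sequence of distinct walls by preferred rungs. So it is embedded.

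Let $A$ and $A'$ be two lifts. The thickening of any subtree of $\widetilde H$ lifts to the universal cover of $F$. So if $A$ and $A'$ each meet this thickening in a connected set, they cross at most once within it.

If they cross no common wall, then they visit at most one common piece, and we are done. If they cross infinitely many common walls, then they share a ray of $\widetilde H$. Being periodic, they follow the same line, which is a subtree.

Otherwise, their common walls are $\ell_1,\dots,\ell_k$ and their common pieces are $P_0,\dots,P_k$, in order. Suppose that they use different rungs on $\ell_i$. Then their neighbouring walls on the positive side of $\ell_i$ differ, so the piece on that side is $P_0$ or $P_k$. In this piece they cross at most once, and an even number of times by Lemma \ref{Lem:Rung}(2). So they do not cross there. Discard such pieces. The remaining pieces are consecutive, and each is joined to the next by a rung used by both $A$ and $A'$. Their copies of $X$ and these rungs form a subtree, in whose thickening $A$ and $A'$ cross at most once.
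\end{proof}

\subsection{Surfaces with non-negative Euler characteristic}
\label{Sec:Exceptional}
In the sphere and disc, every component is inessential. In the annulus, M\"obius band and projective plane, $H$ has one loop $x$, and a closed walk reduces to a power of $x$. In the projective plane, we take the exponent modulo $2$. The copies of $x$ can be embedded and made to cross pairwise once in $F$, which is optimal by mod $2$ homology.

An arc in the annulus is essential when it joins different boundary components. An arc in the M\"obius band is essential when its exponent sum is odd. In both cases, all essential arcs are homotopic, and we replace them by one fixed embedded arc in $F$ that crosses the core once. This arc and the core form a tight 1-manifold in $S$, so the family is taut.

In the torus and Klein bottle, $H$ has loops $x$ and $t$, with $txt^{-1}=x^{\pm1}$. Identify $\widetilde H$ with the unit square grid in the Euclidean plane, with the deck group acting by isometries. Take $S-F$ to be a very small disc about the centre of the square. Evaluating the program with integer arithmetic, we write each curve as $x^pt^q$, and discard it if $p=q=0$.

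If this element is a translation, represent it by a straight line of direction $(p,q)$ in general position. The grid path homotopic to this line in $F$ is a power of a Christoffel word in horizontal and vertical steps. Euclid's algorithm gives a program of size $\tO(1)$ for it. In the Klein bottle, the label of a horizontal step depends on the parity of the number of earlier vertical steps, which we record by doubling the variables.

Otherwise, $S$ is the Klein bottle and $q$ is odd. The element is then conjugate to $t^q$ or $(xt)^q$, according to the parity of $p$, and we use that walk. The curves $t$ and $xt$ follow the two one-sided simple closed geodesics. The second passes through the centre of the square, and we perturb it slightly.

After a small perturbation to remove triple points, all these closed geodesics form a 1-manifold in $F$ that is tight in $S$. Our family is homotopic in $F$ to a cable of it, and so is taut. This completes the proof of Theorem \ref{Thm:Taut}. \qed

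\section{Tracing a pairing system}
\label{Sec:Trace}

In this section, we prove Theorem \ref{Thm:Trace}. The method is that of Section \ref{Sec:Ribbon}, but now the pairings are known and the words are not.

We keep a set of strips, each labelled by a variable that spells the walk along it. We also keep pairings whose intervals partition those ends that are not in windows. Initially the strips are the bands of non-zero width in the dual graph. A \emph{break} is a gap between adjacent lanes in an end, at which two of these intervals meet. There are at most $2k$ breaks to begin with. We use three operations.

\begin{enumerate}
\item \emph{Cut.} Divide a strip lengthwise at a break, giving both parts the same label. At the opposite end, the cut may fall inside an interval of a pairing. If so, divide that pairing in two. This removes one break and creates at most one, in the other interval of that pairing.
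\item \emph{Join.} If a pairing matches whole ends of two different strips, merge these strips and multiply their labels.
\item \emph{Output.} Consider a strip with width $W$ and label $X$. If both ends are in windows, output the arc $X$ with multiplicity $W$. If a pairing matches its two whole ends, output the curve $X$ with multiplicity $W$ when the lanes are matched identically. When they are reversed, output $X^2$ with multiplicity $\lfloor W/2\rfloor$, and also one copy of $X$ if $W$ is odd. In each case, remove the strip.
\end{enumerate}

Each operation takes time $\tO(1)$, if the ends and intervals are kept in search trees. None increases the number of breaks.

Suppose that no join or output is possible. Then each end that is not in a window either contains a break, or is paired as a whole with an interval in an end that does. An end with $j\ge1$ breaks accounts in this way for at most $j+2\le 3j$ ends. So there are $O(k)$ strips and $O(k)$ pairings. We perform all possible joins and outputs at the start, and again after each round. A round has three steps. Call a pairing \emph{returning} if it runs between the two ends of one strip.

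\medskip
\emph{Step 1.} Choose one end of each strip, and cut at all the breaks currently in that end. The chosen end of a new strip lies in one interval of one old pairing. At most one piece of that pairing lands on the opposite end of the new strip. So each strip now has at most one returning pairing.

\medskip
\emph{Step 2.} View a returning pairing as a map $\phi\colon I\to\phi(I)$ between intervals of lanes of its strip, from the terminal end to the initial end. We arrange that $I\cap\phi(I)=\emptyset$. Suppose that $K=I\cap\phi(I)$ is non-empty.

If $\phi$ is the identity or a reflection, then $\phi(K)=K$. Each of the two gaps bounding $K$ is a break or a side of the strip. Cut there, and output the strip $K$. The remaining parts have no returning pairing.

Otherwise, we may number the lanes so that $\phi(x)=x+d$ with $0<d<|I|$. Write $I=[u,v)$. Cut at $u$ and $v+d$, each of which is a break or a side. The middle strip has width $|I|+d=qd+r$, where $0\le r<d$. Paths enter it in the lanes $[u,u+d)$ and leave it in the lanes $[v,v+d)$. The first $r$ of them traverse it $q+1$ times, and the others traverse it $q$ times. If its label is $X$, replace it and $\phi$ by strips of widths $r$ and $d-r$, labelled $X^{q+1}$ and $X^q$, omitting the first if $r=0$. This removes the two breaks at $v$ and $u+d$. It divides the entry and exit intervals once each at most, and so creates at most two breaks. None of the resulting strips has a returning pairing.

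\medskip
\emph{Step 3.} Let $\Phi$ be the total width of the strips. A strip of width $W$ now has at least $W$ lane ends that belong to non-returning pairings. So these pairings contain at least $\Phi/2$ chords. Choose an active end of each strip. Under a random choice, a non-returning pairing has both intervals in active ends with probability at least $1/4$. By conditional expectations, we can make this happen for pairings containing at least $\Phi/8$ chords in total.

Cut each strip at all the breaks currently in its active end. These cuts subdivide only pairings with an interval in an inactive end. So each pairing with both intervals active now matches the whole active ends of two different strips. Perform these joins, which involve disjoint pairs of strips. This reduces $\Phi$ by at least $\Phi/8$.

\medskip
No step increases $\Phi$, so there are $O(L)$ rounds. Each takes time $\tO(k)$, where the powers in Step 2 are formed by repeated squaring. The labels and the outputs form the required compressed 1-manifold. \qed

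\section{Geometric intersection number and minimal position}
\label{Sec:Proofs}

\begin{proof}[Proof of Theorems \ref{Thm:Main} and \ref{Thm:Position}]
Let $C$ be a compressed 1-manifold. Its inessential components can be made embedded and disjoint from everything else, so they affect no intersection number. Apply {\sc Taut representatives} (Theorem \ref{Thm:Taut}), and then {\sc Minimal position in a ribbon graph} (Theorem \ref{Thm:Ribbon}). The resulting cable is in minimal position in $F$, by Proposition \ref{Prop:Criterion}. By tautness, it is in minimal position in $S$. So its number of crossings is $s(C)$, and we have computed this in time $\tO(|\calT|+n)$.

A minimal position minimises the crossings of all components and all pairs of components simultaneously. Therefore
$$i(C_1,C_2)=s(C_1\sqcup C_2)-s(C_1)-s(C_2),$$
which proves Theorem \ref{Thm:Main}.

Under the hypothesis of Theorem \ref{Thm:Position}, each closed walk of multiplicity greater than one is two-sided and, by tautness, is homotopic in $F$ to an embedded curve. So Theorem \ref{Thm:Ribbon} provides a pairing system for the cable. Since $G$ is a subgraph of the dual graph, this is a pairing system in $\calT$.
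\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Normal}]
Apply {\sc Trace a pairing system} (Theorem \ref{Thm:Trace}) to $C_1$ and $C_2$ separately. This gives compressed 1-manifolds of size $\tO(|\calT|)$. A closed curve is output with multiplicity greater than one only if it has a disjoint parallel copy in $C_1$ or $C_2$, so it is embedded and two-sided. Now apply Theorems \ref{Thm:Main} and \ref{Thm:Position}.
\end{proof}

\begin{remark}
We have not tried to minimise the exponent of $L$, and our bounds are not quasi-linear in the bit length of the input, since $L$ can be comparable to that length. For straight-line programs, a quasi-linear bound would in particular evaluate an arbitrary addition chain in quasi-linear time. Indeed, a program in one letter describes a power of the core of an annulus, and its length is the intersection number with a spanning arc. For normal 1-manifolds, we leave open whether the bounds of Corollary \ref{Cor:Normal} and of \cite{BellSchleimer} can be combined, to give a running time quasi-linear in $|\calT|\log w$.
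\end{remark}

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006), 3821--3850.

\bibitem{BellSchleimer} M. Bell and S. Schleimer, \emph{The word problem for the mapping class group in quasi-linear time}, arXiv:2511.02459.

\bibitem{BellWebb} M. Bell and R. Webb, \emph{Applications of fast triangulation simplification}, arXiv:1605.03514.

\bibitem{CLMP} E. Chambers, F. Lazarus, A. de Mesmay and S. Parsa, \emph{Algorithms for contractibility of compressed curves on 3-manifold boundaries}, arXiv:2012.02352.

\bibitem{CohenLustig} M. Cohen and M. Lustig, \emph{Paths of geodesics and geometric intersection numbers I}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111 (1987), 479--500.

\bibitem{DespreLazarus} V. Despr\'e and F. Lazarus, \emph{Computing the geometric intersection number of curves}, J. ACM 66 (2019); arXiv:1511.09327.

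\bibitem{Dubois} L. Dubois, \emph{Making multicurves cross minimally on surfaces}, Proc. 32nd European Symposium on Algorithms (2024); arXiv:2402.04789.

\bibitem{Dynnikov} I. Dynnikov, \emph{Counting intersections of normal curves}, J. Algebra 607 (2022), 181--231.

\bibitem{Epstein} D. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem{EricksonNayyeri} J. Erickson and A. Nayyeri, \emph{Tracing compressed curves in triangulated surfaces}, Discrete Comput. Geom. 49 (2013), 823--863.

\bibitem{FulekToth} R. Fulek and C. T\'oth, \emph{Crossing minimization in perturbed drawings}, J. Comb. Optim. 40 (2020), 279--302.

\bibitem{deGraafSchrijver} M. de Graaf and A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997), 134--156.

\bibitem{HassScott} J. Hass and P. Scott, \emph{Intersections of curves on surfaces}, Israel J. Math. 51 (1985), 90--120.

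\bibitem{Jez} A. Je\.z, \emph{Faster fully compressed pattern matching by recompression}, ACM Trans. Algorithms 11 (2015), Article 20.

\bibitem{Lackenby} M. Lackenby, \emph{Some fast algorithms for curves in surfaces}, arXiv:2401.16056.

\bibitem{Lohrey} M. Lohrey, \emph{Word problems and membership problems on compressed words}, SIAM J. Comput. 35 (2006), 1210--1240.

\bibitem{MSU} K. Mehlhorn, R. Sundar and C. Uhrig, \emph{Maintaining dynamic sequences under equality tests in polylogarithmic time}, Algorithmica 17 (1997), 183--198.

\bibitem{Rytter} W. Rytter, \emph{Application of Lempel--Ziv factorization to the approximation of grammar-based compression}, Theoret. Comput. Sci. 302 (2003), 211--222.

\bibitem{SSS} M. Schaefer, E. Sedgwick and D. \v{S}tefankovi\v{c}, \emph{Computing Dehn twists and geometric intersection numbers in polynomial time}, Proc. 20th Canadian Conference on Computational Geometry (2008).

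\bibitem{Schleimer} S. Schleimer, \emph{Polynomial-time word problems}, Comment. Math. Helv. 83 (2008), 741--765.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
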